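# Exact pairing inequalities for any number of attractive fermions in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ spin-1/2 fermions, half of them with each spin, that attract through a contact force in a one-dimensional harmonic trap. Exact diagonalization for six and eight particles has shown that one eigenvalue of the two-body density matrix rises above its noninteracting value $4/N^2$. We prove that this happens for every even $N\ge4$ and every attraction. The eigenvalue is nondegenerate and its orbital has the Cooper form. We also prove that the ground state has fidelity above $n!/n^n$, with $n=N/2$, to a number-projected BCS state, and that the dominant eigenvalue bounds the correlations of any number of pairs. The inequalities hold in non-strict form for the attractive Hubbard model on any finite graph. Finally, we bound the characteristic temperature of pairing independently of the coupling.

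## Introduction

Optical microtraps make it possible to prepare a chosen number of fermionic atoms and to tune the force between them [1]. Such samples show pairing in one dimension [2], and Cooper pairs have been imaged in two [3]. They pose an old question in a clean form. Does attraction always produce collective pair correlations, whatever the particle number and the strength of the force?

The standard diagnostic is the largest eigenvalue $\Lambda$ of the two-body density matrix [4]. In the normalization used below, mixtures of Slater determinants have $\Lambda\le1$, so a larger value certifies pairing [5]. Sowiński, Gajda and Rzążewski [6] diagonalized the trapped Hamiltonian for $3+3$ and $4+4$ fermions. They found one dominant eigenvalue with a Cooper-like orbital, and fitted its dependence on coupling and temperature to laws modelled on BCS theory. Further numerical studies treated other small systems [7–10]. At infinite attraction the pairs become hard-core bosons [9,11], whose largest occupation grows as $\sqrt N$ [12].

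These results concern particular particle numbers or limiting couplings. The general theorems give upper bounds on $\Lambda$ [4,13], or describe the part of the density matrix that is of order $N$ [14]. Lieb's spin-reflection positivity [15] fixes the signs of pair correlations but does not give $\Lambda>1$. To our knowledge, this inequality has not been established for general particle number and coupling.

In this Letter we prove it, together with bounds on the overlap with a BCS state and on many-pair correlations. Our tool is a zero-freeness property of Lee–Yang type. Rayudu *et al.* [16] proved a Lee–Yang theorem for the attractive Hubbard model in a pairing field, and contraction methods for such theorems are well established [17–19]. We derive the version we need, with operator-valued pair fields. The new step is to turn it into a comparison between the exact ground state and a BCS state.

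## The Model

In oscillator units the Hamiltonian is

$$
\hat H=\hat H_0+g\int dx\,\hat\psi_\downarrow^\dagger\hat\psi_\uparrow^\dagger\hat\psi_\uparrow\hat\psi_\downarrow ,\qquad 
\hat H_0=\sum_\sigma\int dx\,\hat\psi_\sigma^\dagger h\,\hat\psi_\sigma , \tag{1}
$$

with $h=-\tfrac12\partial_x^2+\tfrac12x^2$ and $g<0$. We fix $N_\uparrow=N_\downarrow=n$. As in [6], fields of opposite spin are taken to commute.

The interaction is infinitesimally form bounded by $\hat H_0$, and the spectrum is discrete. A wave function is determined by its values at ordered positions $X=(x_1<\dots<x_n)$ and $Y=(y_1<\dots<y_n)$ of the two components. This region is connected and carries Dirichlet conditions. Hence the normalized ground state $\Psi(X,Y)$ is nondegenerate and can be chosen positive there [20].

Let $\Gamma^{(k)}$ be the reduced density matrix of $k$ fermions of each spin, normalized to trace $\binom nk^2$. Let $\Lambda^{(k)}$ be its largest eigenvalue, and put $\Lambda=\Lambda^{(1)}$. The pair fraction of [6] is $\lambda_0=\Lambda/n^2$.

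## The Method

**States as operators.** Following Lieb [15], we read a state $W(X,Y)$ of $k$ pairs as the kernel of a Hilbert–Schmidt operator on $\wedge^kL^2(\mathbb R)$. We write $(W,W')=\mathrm{Tr}\,WW'$, with different pair numbers paired to zero. This is the scalar product when $W$ is Hermitian.

A pair orbital is then an operator $\phi$ on $L^2(\mathbb R)$. Its exterior power $\phi^{\wedge k}$, with kernel $\det\phi(x_i,y_j)$, is an unnormalized number-projected BCS state. The full BCS state is $G(\phi)=\sum_k\phi^{\wedge k}$.

Adding pairs is the commutative product

$$|f\rangle\langle f'|\cdot|w\rangle\langle w'|=|f\wedge w\rangle\langle f'\wedge w'|,$$

in which $\phi^{\wedge k}=\phi^{\,\cdot k}/k!$. Removing pairs is its transpose, defined by $(Z,F\lrcorner W)=(F\cdot Z,W)$. For the orbital $|u\rangle\langle u|$ these operations are

$$b_u^\dagger W=c_u^\dagger Wc_u,\qquad b_uW=c_uWc_u^\dagger ,$$

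where $c_u$ annihilates one spinless fermion. For Hermitian $\Psi$,

$$
\Gamma^{(k)}F=(F\lrcorner\Psi)\lrcorner\Psi,\qquad \langle F,\Gamma^{(k)}F\rangle=\|F\lrcorner\Psi\|^2 . \tag{2}
$$

We first keep only the $M$ lowest oscillator states $\varphi_j$. The Hamiltonian becomes

$$
\hat H_M=\hat H_0-|g|\int dx\;b_{u_x}^\dagger b_{u_x},\qquad u_x=\sum_{j<M}\varphi_j(x)\,\varphi_j . \tag{3}
$$

In this finite space $(G(\chi),G(\phi))=\det(1+\chi\phi)$, and

$$
\begin{aligned}
G(\chi)\cdot G(\phi)&=G(\phi+\chi),\\
G(\chi)\lrcorner G(\phi)&=\det(1+\chi\phi)\,G\big((\phi^{-1}+\chi)^{-1}\big),\\
e^{-\tau \hat H_0}G(\phi)&=G(e^{-\tau h}\phi\, e^{-\tau h}).
\end{aligned}\tag{4}
$$

The second line follows by pairing with an arbitrary $G(\xi)$ and factorizing $\det(1+\chi\phi+\xi\phi)$.

Write $\mathrm{Re}\,\phi=(\phi+\phi^\dagger)/2$. The condition $\mathrm{Re}\,\phi>0$ implies invertibility and is preserved by inversion. So if $\mathrm{Re}\,\phi>0$ and $\mathrm{Re}\,\chi\ge0$, each right-hand side of (4) is a *nonzero* multiple of some $G(\phi')$ with $\mathrm{Re}\,\phi'>0$.

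**Polynomials without zeros.** Call a polynomial *admissible* if it vanishes identically, or has no zero at which all variables have positive real part. Three operations preserve admissibility:

- (a) taking limits at bounded degree, in particular setting a variable to zero;
- (b) differentiating in one variable;
- (c) replacing $F$ by $(1+\epsilon\,\partial_s\partial_t)F|_{s=t=0}$, where $\epsilon\ge0$ and $F$ is affine in each of $s$ and $t$.

Rule (a) is Hurwitz's theorem. For (b), let $Q\not\equiv0$ be admissible. Then $\partial_tQ/Q$ is a sum of terms $1/(t-t_j)$ with $\mathrm{Re}\,t_j\le0$, so its real part is nonnegative. By the open mapping theorem such a function vanishes either nowhere or everywhere.

Rule (c) is the Lieb–Sokal lemma [18]. Write $F=P+sQ$, so that $P$ and $Q$ are admissible. The case $Q\equiv0$ follows from (a). Otherwise $\mathrm{Re}\,(P/Q)\ge0$, since $s=-P/Q$ would else be a forbidden zero. Thus $(P+\epsilon\,\partial_tQ)/Q$ has nonnegative real part, and $P+\epsilon\,\partial_tQ$ is admissible. Now set $t=0$.

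**Two classes of states.** A *Gaussian family* is a state $Y(z)$, polynomial in $z=(z_1,\dots,z_m)$, with the following property. Whenever all $\mathrm{Re}\,z_i>0$, it equals $c\,G(\phi)$ for some $c\ne0$ and some $\phi$ with $\mathrm{Re}\,\phi>0$. Let $\mathcal C$ be the closure of the set of states obtained from Gaussian families by eliminating all variables with the operations (a)–(c).

Let $\mathcal K$ be the closed convex cone generated by the operators $|S\rangle\langle S|$, where $S=u_1\wedge\dots\wedge u_k$ is a Slater determinant. A Hermitian $D$ is *weakly positive* if $\langle S,DS\rangle\ge0$ for all such $S$. It then satisfies $(D,W)\ge0$ for all $W\in\mathcal K$. These are the strongly and weakly positive cones of complex geometry [21].

**Lemma 1.** *The class $\mathcal C\cap\mathcal K$ contains a normalized ground state $\Psi_M$ of $\hat H_M$. For each $k\le n$ it also contains a top eigenvector of the matrix $\Gamma^{(k)}$ of $\Psi_M$.*

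*Proof.* The identity $1^{\wedge k}=\partial_z^kG(z1)|_{z=0}/k!$ lies in both classes.

Both classes are invariant under $e^{-\epsilon\hat H_0}$ and $1+\epsilon b_u^\dagger b_u$, and both are closed under $(F,W)\mapsto F\lrcorner W$. For $\mathcal K$, this holds because $c_u$, $c_u^\dagger$ and $(e^{-\epsilon h})^{\wedge k}$ map Slater determinants to multiples of Slater determinants. For $\mathcal C$, it follows from (4), using separate variables for $F$ and $W$, and from

$$
1+\epsilon b_u^\dagger b_u=(1+\epsilon\,\partial_s\partial_t)(1+sb_u^\dagger)(1+tb_u)\big|_{s=t=0}.
$$

Here the last two factors add $G(s|u\rangle\langle u|)$ and remove $G(t|u\rangle\langle u|)$.

By Riemann sums and the Trotter formula, $e^{-\tau\hat H_M}$ preserves both classes. It also preserves positive operators. The same is true of the ground-space projector $\Pi$, which is a limit of positive multiples of $e^{-\tau\hat H_M}$. If $\Pi\,1^{\wedge n}$ vanished, $\Pi$ would annihilate every $W$ with $0\le W\le1^{\wedge n}$, and hence every state. So we may take $\Psi_M\propto\Pi\,1^{\wedge n}$.

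The map $\Gamma^{(k)}$ in (2) also preserves $\mathcal C\cap\mathcal K$ and positive operators. Applying the same argument to its powers gives the second claim. ∎

The truncation is a Rayleigh–Ritz scheme and $\Psi$ is nondegenerate. Therefore $\Psi_M\to\Psi$ in norm, the phase being fixed by positivity. In particular $\Psi\in\mathcal K$.

**Lemma 2.** *Let $W$ be $\Psi$, or a normalized $k$-pair state in $\mathcal C\cap\mathcal K$. Let $\phi,\chi\ge0$ be pair orbitals. Put $p(\phi)=(\phi^{\wedge k},W)$ and $a_j=\|\phi^{\wedge j}\lrcorner W\|^2$. Then*

$$
p(\chi)\le p(\phi)\left[\frac{\partial_\chi p(\phi)}{k\,p(\phi)}\right]^k\quad\text{if }p(\phi)>0, \tag{5}
$$

$$
a_j\le\binom kj\Big(\frac{a_1}{k}\Big)^j , \tag{6}
$$

*where $\partial_\chi$ is the derivative in the direction $\chi$.*

*Proof.* Consider the two polynomials

$$
\big(G(s\phi+t\chi),W\big)=p(s\phi+t\chi),\qquad
\big(G(s\phi)\lrcorner W,\;G(t\phi)\lrcorner W\big)=\sum_ja_j(st)^j .
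$$

Replace each copy of $W$ by a Gaussian family, with separate variables for separate copies. By (4), neither expression then vanishes when all variables have positive real part. Rules (a)–(c) show that both polynomials are admissible for $W\in\mathcal C$. Rule (a) extends this to $\Psi=\lim\Psi_M$.

Both $s/t$ and $st$ range over $\mathbb C\setminus(-\infty,0]$. Hence

$$
p(s\phi+t\chi)=p(\phi)\prod_{i=1}^k(s+r_it),\qquad \sum_ja_jz^j=\prod_{i=1}^k(1+\mu_iz),
$$

with $r_i,\mu_i\ge0$. The arithmetic–geometric mean inequality for the $r_i$ gives (5). Maclaurin's inequality for the $\mu_i$ gives (6). ∎

Inequality (5) is of Gårding type [22], and (6) parallels Newman's inequalities for ferromagnets [23]. Strict bounds need one more fact, which is where $g\neq0$ enters.

**Lemma 3.** *For $g<0$, every nonzero weakly positive Hilbert–Schmidt operator $D$ on $\wedge^nL^2(\mathbb R)$ has $(D,\Psi)>0$. In particular, $\Psi$ is a strictly positive operator.*

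*Proof.* Put $U_s=(e^{-sh})^{\wedge n}$ and $\hat n_x=c_x^\dagger c_x$. For positive times with $s_0+\dots+s_n=1$, define

$$
R=U_{s_0}\hat n_{x_1}U_{s_1}\cdots \hat n_{x_n}U_{s_n}.
$$

Since $e^{-sh}\delta_x\in L^2$, the operator $R$ is bounded and norm continuous in its arguments. It is also the locally uniform limit of its truncated version.

Expand $\Psi_M=e^{E_M}e^{-\hat H_M}\Psi_M$ in its Dyson series, where $E_M$ is the ground-state energy. Every term lies in $\mathcal K$. Keep only the term of order $n$, restricted to a compact set of times and positions, and let $M\to\infty$. With $E=\lim E_M$, this gives

$$
(D,\Psi)\ge e^{E}|g|^n\int (D,R\Psi R^\dagger)\ \ge 0 .
$$

Suppose $(D,\Psi)=0$. Then the continuous nonnegative integrand vanishes identically.

Fix $x_1<\dots<x_n$. Let $s_0,s_n\to\frac12$ and let the other times tend to zero. When $R$ is normal ordered, each contraction contains a heat kernel $e^{-sh}(x_i,x_j)$ with $i\ne j$ and $s\to0$, which tends to zero. Therefore

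$$
R\to|S_X\rangle\langle S_X|,\qquad S_X=e^{-h/2}\delta_{x_1}\wedge\dots\wedge e^{-h/2}\delta_{x_n},
$$

and so $\langle S_X,DS_X\rangle\langle S_X,\Psi S_X\rangle=0$.

The second factor is positive. Indeed, $\Psi$ is positive on the ordered region, and so is $S_X$, by strict total positivity of the Mehler kernel. Thus the first factor vanishes for all $X$. Integrating over $X$ shows that $D'=U_{1/2}DU_{1/2}$ has trace zero.

The operator $D'$ is weakly positive, and every normalized Slater determinant belongs to an orthonormal basis of Slater determinants. Hence $\langle S,D'S\rangle=0$ for all $S$. Polarization in each orbital gives $D'=0$, and therefore $D=0$. ∎

## Properties of the ground state

At $g=0$ the ground state is $P^{\wedge n}$, where $P$ projects on the lowest $n$ levels. All nonzero eigenvalues of $\Gamma^{(1)}$ then equal 1. Attraction depletes these levels, so it is not evident that any eigenvalue must increase.

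Positivity alone does not decide the matter. For orthonormal $f_i$, the state

$$\big(|f_1\wedge f_2\rangle\langle f_1\wedge f_2|+|f_3\wedge f_4\rangle\langle f_3\wedge f_4|\big)/\sqrt2$$

belongs to $\mathcal K$ and has $\Lambda=\frac12$. The following comparison with a BCS state excludes such behaviour.

**Theorem 1.** *Let $n\ge2$ and $g<0$. There is a pair orbital $\phi\ge0$ with $\|\phi\|^2=n$ such that $p(\phi)=(\phi^{\wedge n},\Psi)$ satisfies*

$$
\langle S,\Psi S\rangle\le p(\phi)\,\langle S,\phi^{\wedge n}S\rangle\quad\text{for every Slater determinant }S, \tag{7}
$$

*and $p(\phi)>1$. Consequently the fidelity with the projected BCS state obeys*

$$
\frac{|\langle\phi^{\wedge n},\Psi\rangle|^2}{\|\phi^{\wedge n}\|^2}>\frac{n!}{n^n}. \tag{8}
$$

*The non-strict statements hold for every normalized $k$-pair state in $\mathcal C\cap\mathcal K$, with $k$ in place of $n$.*

*Proof.* Let $\phi$ maximize $p$ over positive orbitals with $\|\phi\|^2\le n$. A maximizer exists because $p(\phi)$ is the scalar product of $\phi^{\otimes n}$ with a fixed vector, and so is weakly continuous on bounded sets. The maximum is positive, and $\|\phi\|^2=n$ by homogeneity.

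For $\chi\ge0$ and $\epsilon>0$, homogeneity also gives

$$p(\phi+\epsilon\chi)\le p(\phi)\big(\|\phi+\epsilon\chi\|^2/n\big)^{n/2}.$$

To first order in $\epsilon$,

$$
\partial_\chi p(\phi)\le p(\phi)\,\mathrm{Tr}\,\phi\chi . \tag{9}
$$

Together with (5), this shows that

$$
p(\chi)\le p(\phi)\quad\text{whenever }\chi\ge0\text{ and }\mathrm{Tr}\,\phi\chi\le n. \tag{10}
$$

Given a normalized $S$, write $S=u_1\wedge\dots\wedge u_n$ with orthonormal $u_i$ chosen so that $\langle u_i,\phi u_j\rangle=d_i\delta_{ij}$. Take

$$
\chi=\sum_{i=1}^n\frac{|u_i\rangle\langle u_i|}{d_i+\epsilon}.
$$

Then $\mathrm{Tr}\,\phi\chi\le n$ and $p(\chi)=\langle S,\Psi S\rangle/\prod_i(d_i+\epsilon)$. Since $\prod_id_i=\langle S,\phi^{\wedge n}S\rangle$, inequality (10) gives (7) as $\epsilon\to0$.

Thus $D=p(\phi)\phi^{\wedge n}-\Psi$ is weakly positive. Since $\Psi\in\mathcal K$,

$$
0\le(D,\Psi)=p(\phi)^2-1 .
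$$

So far we have used only Lemma 2 and membership in $\mathcal K$, so the argument applies to every normalized $k$-pair state in $\mathcal C\cap\mathcal K$.

Suppose now that $p(\phi)=1$. Lemma 3 gives $D=0$, so $\Psi=\phi^{\wedge n}$. It also shows that all of the infinitely many eigenvalues $\alpha_j$ of $\phi$ are positive. Let $e_m$ be the elementary symmetric functions of the numbers $\alpha_j^2$, and let $e_m^{(j)}$ be those with $\alpha_j^2$ omitted. Then $e_1=n$ and $e_n=\|\Psi\|^2=1$.

Apply (9) with $\chi$ the $j$-th eigenprojector of $\phi$. This gives $e^{(j)}_{n-1}\le1$, and letting $j\to\infty$ gives $e_{n-1}\le1$. For $n\ge2$ we have $e^{(j)}_{n-1}<e_{n-1}$. Therefore

$$
n=ne_n=\sum_j\alpha_j^2\,e_{n-1}^{(j)}<e_1e_{n-1}\le n,
$$

a contradiction. Hence $p(\phi)>1$.

Finally, $\|\phi^{\wedge n}\|^2=e_n\le e_1^n/n!=n^n/n!$, which proves (8). ∎

For $N=4,6,8$ the right-hand side of (8) is $1/2$, $2/9$ and $3/32$. The choice of orbital matters. With the two-body ground state as the orbital, the fidelity for $N=4$ tends to about $0.37$ at weak attraction and to $2/\pi$ at strong attraction [9].

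BCS states of maximal overlap are also used in [14], without a lower bound on the overlap. The constant $n!/n^n$ is that of the van der Waerden inequality, which Gurvits derived from stable polynomials [24].

We can now state the main result.

**Theorem 2.** *For every even $N\ge4$ and every $g<0$,*

$$
\Lambda>1,\qquad\text{that is,}\qquad\lambda_0>\frac{4}{N^2}. \tag{11}
$$

*More precisely, every trial orbital $\phi\ge0$ with $\|\phi\|^2=n$ gives*

$$
\Lambda\ge(\phi^{\wedge n},\Psi)^{2/(n-1)} . \tag{12}
$$

*The eigenvalue $\Lambda$ is nondegenerate. Its orbital has the Cooper form $\sum_j\beta_jf_j(x)f_j(y)$, where the $f_j$ form a real orthonormal basis and every $\beta_j>0$.*

*Proof.* We have $\phi\cdot\phi^{\wedge(n-1)}=n\phi^{\wedge n}$. The Cauchy–Schwarz inequality therefore gives

$$
n^2p(\phi)^2=\big(\phi,\;\phi^{\wedge(n-1)}\lrcorner\Psi\big)^2\le n\,a_{n-1}.
$$

By (2), $a_1\le n\Lambda$. By (6), $a_{n-1}\le n(a_1/n)^{n-1}\le n\Lambda^{n-1}$. This proves (12), and the orbital of Theorem 1 gives (11).

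The remaining claims follow from the usual Perron–Frobenius argument. For nonzero $u,v$,

$$
\big(|u\rangle\langle u|,\;\Gamma^{(1)}|v\rangle\langle v|\big)=\|\Psi^{1/2}c_u^\dagger c_v\Psi^{1/2}\|^2>0,
$$

because $\Psi$ is strictly positive and $c_u^\dagger c_v\neq0$. So $\Gamma^{(1)}$ maps nonzero positive orbitals to strictly positive ones.

The top eigenspace has a Hermitian basis. If a Hermitian top eigenvector $\chi$ had both a positive and a negative part, $|\chi|$ would have the same norm and a larger expectation value. Every such $\chi$ is therefore semidefinite, and hence definite. Two definite operators cannot be orthogonal, so $\Lambda$ is simple. Its orbital is real because $\Gamma^{(1)}$ is real, and its spectral decomposition has the stated form. ∎

The constant 1 in (11) is optimal, since $\Lambda\to1$ as $g\to0$.

Theorem 2 also constrains how pairing sets in. The ground state is analytic in $g$, so the eigenvalues of $\Gamma^{(1)}$ near 1 form finitely many analytic branches at $g=0$ [25]. By (11), the top branch for $g<0$ is not constant. Hence $\Lambda-1\simeq C|g|^m$ as $g\to0^-$, with $C>0$ and a positive integer $m$. The exponential law $\lambda_0\propto e^{-1/\mathcal M|g|}$ fitted in [6] thus cannot describe the onset of pairing at fixed $N$, even if a constant is added to it.

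The same eigenvalue controls the correlations of any number of pairs.

**Theorem 3.** *For $1\le k\le n$ and every $g<0$,*

$$
\Lambda^{(k)}\le\binom nk\Big(\frac{k\Lambda}{n}\Big)^k\le\frac{k^k}{k!}\,\Lambda^k . \tag{13}
$$

*Proof.* It suffices to treat $\Psi_M$ and let $M\to\infty$. By Lemma 1, $\Gamma^{(k)}$ has a normalized top eigenvector $F\in\mathcal C\cap\mathcal K$. Theorem 1 applied to $F$ gives $\phi\ge0$ with $\|\phi\|^2=k$ and $(\phi^{\wedge k},F)\ge1$. With $a_j=\|\phi^{\wedge j}\lrcorner\Psi_M\|^2$,

$$
\Lambda^{(k)}\le\Lambda^{(k)}(\phi^{\wedge k},F)^2\le\langle\phi^{\wedge k},\Gamma^{(k)}\phi^{\wedge k}\rangle=a_k\le\binom nk\Big(\frac{a_1}{n}\Big)^k .
$$

The last step is (6) for the $n$-pair state $\Psi_M$. Since $a_1\le k\Lambda$, (13) follows. ∎

For example, $\Lambda^{(2)}\le2(1-1/n)\Lambda^2$. No four-fermion state, whatever its internal structure, can be highly occupied unless $\Lambda$ is large as well.

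## Non zero temperatures

Let $\lambda_0(T)$ be the largest eigenvalue of the unit-trace pair density matrix $\rho_T^{(2)}$ in the canonical state. Reference [6] defines a characteristic temperature by $\lambda_0(T_0)=\eta\lambda_0(0)$, with $\eta=0.85$, and finds it linear in $g$ over the computed range. Theorem 2 shows that this growth must stop.

**Theorem 4.** *For $n\ge2$ and every $g<0$,*

$$
\lambda_0(T)\le n\,(e^{1/T}-1),\qquad T_0<\frac1{\ln(1+\eta/n^3)} . \tag{14}
$$

*Proof.* In a harmonic trap the centre of mass separates from the internal motion at every coupling [26]. Its thermal state is a Gaussian mixture of coherent states $|\alpha\rangle$, with mean $|\alpha|^2$ equal to $\bar m=(e^{1/T}-1)^{-1}$.

Displacing the total centre-of-mass mode by $\alpha$ displaces the centre-of-mass mode of one pair by $\zeta=\alpha/\sqrt n$. Let $\mathcal D_\zeta$ be this displacement, and put $\nu=\bar m/n$. Let $\sigma$ be the pair density matrix when the total centre of mass is in its ground state and the internal motion is thermal. Then

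$$
\rho_T^{(2)}=\int\frac{d^2\zeta}{\pi\nu}\,e^{-|\zeta|^2/\nu}\,\mathcal D_\zeta\sigma\mathcal D_\zeta^\dagger
\le\frac1\nu\int\frac{d^2\zeta}{\pi}\,\mathcal D_\zeta\sigma\mathcal D_\zeta^\dagger
=\frac1\nu\,1\otimes\mathrm{Tr}_{\rm cm}\,\sigma\le\frac1\nu .
$$

This is the first bound. The second follows from it, because $\lambda_0(T_0)>\eta/n^2$ by (11). ∎

The bound on $T_0$ is crude in $n$ and does not conflict with the data of [6]. It does show that $T_0$ stays finite as $g\to-\infty$, while the binding energy of a pair diverges.

## Final remarks

Lemmas 1 and 2 use only that both spins have the same real one-body Hamiltonian, and that the interaction is a sum of terms $-b_u^\dagger b_u$. The attractive Hubbard model on any finite graph has this form, for arbitrary real hoppings and site energies. In each balanced sector it therefore has a ground state with $\Lambda\ge1$, with BCS fidelity at least $n!/n^n$, and obeying (13). This includes lattice regularizations of the two-dimensional gases studied in [3].

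Inequalities (12) and (13) also turn other data into lower bounds on the pair fraction. A single overlap with a BCS trial state suffices, and so does the occupation of a single many-pair state.

We have not determined how $\Lambda$ grows with $N$ at finite coupling, or whether it is monotone in $|g|$. We have also not shown that the $f_j$ of Theorem 2 are the one-body natural orbitals, as found numerically in [6]. Theorems 1–3 concern the ground state, and their extension to the canonical thermal state remains open.
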